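\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\G{\mathscr{G}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rode}{Rod\'e's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}

\title{Support and sandwich theorems\\ under one-sided distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olbry\'s and P\'ales proved a support theorem for convex functions from an algebraic structure into a lower chain-complete ordered structure, assuming that all operations are distributive in all of their variables. We show that one variable of every operation with at least two variables can be exempted. In that variable we keep only a diagonal case of the distributive law, which is void for reflexive operations. Two exceptional variables cannot be allowed, either in the domain or in the range. We deduce that, for positive weights, the sandwich theorem of Rod\'e holds under a small part of its commutation hypothesis. For one binary operation, the identity $(xx)(yz)=(xy)(xz)$ suffices. As an application, we describe the functions which are convex with respect to a single dilation of a noncommutative group.
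\end{abstract}
\end{frontmatter}

\section{Introduction}

The existence of an affine minorant that touches a convex function at a prescribed point depends on the order of the range and on the algebra of the domain. On the side of the range, the Hahn--Banach extension property requires least upper bounds (see the survey \cite{Bus93}), but supports exist under weaker conditions. For operators between vector spaces, completeness with respect to chains was used for this purpose by Fel'dman \cite{Fel75}; see also N\'emeth \cite{Nem86}. Olbry\'s \cite{Olb15} obtained supports for the order given by the Lorentz cone.

On the side of the domain, two general results are available. Rod\'e \cite{Rod78} separated concave and convex scalar functions by affine ones when the underlying operations commute with each other; a simpler proof is due to K\"onig \cite{Kon87}. Olbry\'s and P\'ales \cite[Theorem 4.3]{OlbPal} allowed the range to be a lower chain-complete partially ordered set with its own operations. They assumed that, in both structures, every operation distributes over every operation in each variable. These two theorems are the closest predecessors of our results, and we know of no later weakening of their algebraic hypotheses. P\'ales \cite{Pal21} has shown that the related maximum theorem needs no identities at all. Example~\ref{Xsharp} below shows that support theorems do need some.

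Both hypotheses exclude natural operations. If $\varphi$ is an endomorphism of a group, then $x*y:=x\varphi(x^{-1}y)$ satisfies the left distributive law, but in general it neither satisfies the right one nor commutes with itself. For the dilations of a Carnot group, these operations define the strong (or twisted) convexity studied in \cite{DGN03} and \cite{CCP07}. One-sided distributive structures form a much wider class than two-sided ones (cf.\ \cite{KepNem03}).

The aim of this paper is to prove the theorem of Olbry\'s and P\'ales with one variable of each operation exempted from distributivity (Theorem~\ref{Tmain}), and to show that the number one is optimal. As in \cite{OlbPal}, the support is a minimal convex minorant. The argument of that paper uses distributivity in a variable to obtain affinity in the same variable. The new point is that equality in the convexity inequality propagates from constant tuples to the exceptional variable. As a consequence, in the reflexive case with commuting operations in the range, convex functions factor through the largest quotient of the domain on which the operations commute (Theorem~\ref{Tfactor}). This resembles the fact that homogeneous length functions on groups factor through the abelianization \cite{Pol18}, although that result is not used here. Combining the factorization with Rod\'e's theorem, we weaken the hypothesis of the latter for positive weights (Theorem~\ref{Tsand}).

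\section{Distributivity and Extremality for Families of Operations}

We follow the terminology of \cite{OlbPal}. Fix a nonempty set $\Gamma$ and a function $n:\Gamma\to\N$. Let $X$ be a nonempty set with a family of operations
\[
 \omega=\{\omega_\gamma:X^{n(\gamma)}\to X\mid\gamma\in\Gamma\}.
\]
Maps defined on $X$ act on tuples coordinatewise, and their composition is written as juxtaposition.

A set $E\subseteq X$ is \emph{$\omega$-convex} if $\omega_\gamma(E^{n(\gamma)})\subseteq E$ for all $\gamma$, and \emph{$\omega$-extreme} if $\omega_\gamma^{-1}(E)\subseteq E^{n(\gamma)}$ for all $\gamma$. The smallest $\omega$-extreme set containing $H$ is denoted by $\ext_\omega(H)$. We write $\ext_\omega(p)$ if $H=\{p\}$, and we call $p$ \emph{$\omega$-internal} if $\ext_\omega(p)=X$.

For $x\in X^{n(\gamma)}$ and $1\leq k\leq n(\gamma)$, define the \emph{translation} $\omega_\gamma^{x,k}$ and the \emph{diagonal} $\delta_\gamma$ by
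\[
 \omega_\gamma^{x,k}(z):=\omega_\gamma(x_1,\dots,x_{k-1},z,x_{k+1},\dots,x_{n(\gamma)}),
 \qquad \delta_\gamma(z):=\omega_\gamma(z,\dots,z).
\]
The family is \emph{reflexive} if every diagonal is the identity. A map $T:X\to X$ is an \emph{endomorphism} if $T(\omega_\beta(y))=\omega_\beta(T(y))$ for all $\beta\in\Gamma$ and $y\in X^{n(\beta)}$. The pairwise mutual distributivity assumed in \cite{OlbPal} means precisely that all translations are endomorphisms. To weaken it, put
\[
 K(\gamma):=\{2,\dots,n(\gamma)\}\quad\text{if }n(\gamma)\geq2,
 \qquad K(\gamma):=\{1\}\quad\text{if }n(\gamma)=1.
\]

\begin{definition}\label{Dad}
The family $\omega$ is \emph{almost distributive} if, for all $\beta,\gamma\in\Gamma$ and $x\in X^{n(\gamma)}$,
\begin{enumerate}[(D1)]
\item $\omega_\gamma^{x,k}$ is an endomorphism for every $k\in K(\gamma)$;
\item $\omega_\gamma^{x,1}\delta_\beta=\delta_\beta\omega_\gamma^{x,1}$.
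\end{enumerate}
\end{definition}

Condition (D2) is the distributive law in the first variable, restricted to constant tuples $y$. Hence pairwise mutually distributive families are almost distributive. For reflexive families (D2) is void. In particular, a reflexive binary operation is almost distributive if and only if
\[
 x*(y*z)=(x*y)*(x*z)\qquad(x,y,z\in X).
\]
The choice of the first variable as the exceptional one is only a normalization.

We say that the operations \emph{commute} if, for all $\beta,\gamma\in\Gamma$ (including $\beta=\gamma$) and every $n(\gamma)\times n(\beta)$ matrix over $X$ with rows $r_i$ and columns $c_j$,
\begin{equation}\label{Ecomm}
 \omega_\gamma\big(\omega_\beta(r_1),\dots,\omega_\beta(r_{n(\gamma)})\big)
 =\omega_\beta\big(\omega_\gamma(c_1),\dots,\omega_\gamma(c_{n(\beta)})\big).
\end{equation}
A \emph{congruence} is an equivalence relation compatible with all operations. We denote by $\theta_\omega$ the smallest congruence containing all pairs formed by the two sides of \eqref{Ecomm}.

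\begin{definition}
The family $\omega$ is \emph{semicommutative} if \eqref{Ecomm} holds whenever, for some $k\in K(\gamma)$, every row other than the $k$th is constant. Explicitly, for all $\beta,\gamma\in\Gamma$, $k\in K(\gamma)$, $x\in X^{n(\gamma)}$ and $y\in X^{n(\beta)}$,
\begin{equation}\label{Esemi}
 \omega_\gamma^{\delta_\beta(x),k}\big(\omega_\beta(y)\big)=\omega_\beta\big(\omega_\gamma^{x,k}(y)\big).
\end{equation}
\end{definition}

For one binary operation this is the left semimedial law $(xx)(yz)=(xy)(xz)$. For reflexive families, semicommutativity and almost distributivity coincide. In general they differ: addition on $\R$ is semicommutative but not almost distributive.

\begin{lemma}\label{Ldiag}
If $\omega$ is almost distributive, then, for all $\beta,\gamma\in\Gamma$, $j\in\N$ and $x\in X^{n(\beta)}$,
\begin{equation}\label{Ediag}
 \omega_\beta\big(\delta_\gamma^{j}(x)\big)=\delta_\gamma^{jn(\beta)}\big(\omega_\beta(x)\big),
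 \qquad \delta_\gamma^2=\delta_\gamma^{n(\gamma)+1}.
\end{equation}
If $\omega$ is semicommutative, then the diagonals are endomorphisms and commute with each other.
\end{lemma}

\begin{proof}
By (D1) and (D2), every translation commutes with every diagonal. Extracting $\delta_\gamma^j$ from the variables one at a time gives the first identity. The second one is its special case with $\beta=\gamma$, $j=1$ and a constant tuple.

Taking $y=(x_k,\dots,x_k)$ in \eqref{Esemi}, we get $\omega_\gamma(\delta_\beta(x))=\delta_\beta(\omega_\gamma(x))$. For constant $x$, this gives $\delta_\gamma\delta_\beta=\delta_\beta\delta_\gamma$.
\end{proof}

The next result will allow us to treat every point as an internal point of a suitable substructure.

\begin{proposition}\label{Pface}
Let $\omega$ be reflexive and almost distributive, and let $p\in X$. Then $F:=\ext_\omega(p)$ is $\omega$-convex, and $p$ is internal in $F$ with respect to the restricted operations.
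\end{proposition}

\begin{proof}
Write $a\preceq b$ if $a\in\ext_\omega(b)$. This relation is reflexive and transitive, and $x_i\preceq\omega_\gamma(x)$ for all $i$. It is preserved by every endomorphism $T$, because $T^{-1}(\ext_\omega(T(b)))$ is an $\omega$-extreme set containing $b$. By (D1), $\omega_\gamma$ is therefore $\preceq$-monotone in the variables $2,\dots,n(\gamma)$.

Let $x_1,\dots,x_m\preceq p$, where $m:=n(\gamma)$. Reflexive unary operations are identities, so we may assume $m\geq2$. Consider the endomorphism $T(y):=\omega_\gamma(p,\dots,p,y)$ and put $z:=T(x_1)$. For every $i$, we have $T(x_i)\preceq T(p)=p\preceq z$. Hence
\begin{align*}
 \omega_\gamma(x)\preceq T(\omega_\gamma(x))
 &=\omega_\gamma\big(z,T(x_2),\dots,T(x_m)\big)\\
 &\preceq\omega_\gamma(z,\dots,z)=z=T(x_1)\preceq p.
\end{align*}
Thus $F$ is $\omega$-convex. Since $F$ is extreme in $X$, every extreme subset of $F$ is extreme in $X$. If such a subset contains $p$, it therefore equals $F$.
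\end{proof}

\begin{example}\label{Xgroup}
Let $G$ be a group with an endomorphism $\varphi$, and put
\begin{equation}\label{Estar}
 x*y:=x\varphi(x^{-1}y)\qquad(x,y\in G).
\end{equation}
This operation is reflexive, and it is preserved by $\varphi$ and by left multiplications. The map $y\mapsto x*y$ is $\varphi$ followed by left multiplication by $x\varphi(x)^{-1}$. Hence $*$ is almost distributive.

Take the Heisenberg group $\R^2\times\R$ with the product
\[
 (a,s)(b,r)=(a+b,s+r+[a,b]),\qquad [a,b]:=a_1b_2-a_2b_1,
\]
and let $\varphi(a,s):=(a/2,s/4)$. Then
\[
 (a,s)*(b,r)=\Big(\frac{a+b}2,\frac{3s+r+[a,b]}4\Big).
\]
For $x=(a,0)$, $y=(b,0)$ and $e=(0,0)=e*e$, the last coordinates of $(x*y)*e$ and $(x*e)*(y*e)$ are $\frac3{16}[a,b]$ and $\frac1{16}[a,b]$. So $*$ is not distributive in its first variable and does not commute with itself. The operation $(x,y)\mapsto\varphi(x*y)$ on this group is an example which is semicommutative but is neither reflexive nor commuting with itself.
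\end{example}

\section{Operations in Ordered Structures}

A partially ordered set $(Y,\leq)$ is \emph{lower chain-complete} if each nonempty chain which is bounded from below has an infimum. Besides $\R$, the examples include all Banach spaces ordered by a closed convex cone whose dual cone has an interior point \cite[Corollary 3.4]{OlbPal}. An \emph{order automorphism} is a bijection of $Y$ which preserves the order together with its inverse. Such a map preserves existing infima.

For a family $\Omega=\{\Omega_\gamma:Y^{n(\gamma)}\to Y\mid\gamma\in\Gamma\}$, we denote the translations by $\Omega_\gamma^{y,k}$ and the diagonals by $\Delta_\gamma$.

\begin{lemma}\label{Lord}
Suppose that each $\Omega_\gamma$ is an order automorphism in each variable.
\begin{enumerate}[(i)]
\item If $a_i\leq b_i$ for all $i$ and $\Omega_\gamma(a)=\Omega_\gamma(b)$, then $a=b$.
\item If $\Omega$ is almost distributive and $n(\gamma)\geq2$, then $\Delta_\gamma^{n(\gamma)-1}=\id$, and $\Delta_\gamma$ is an order automorphism.
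\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace the $a_i$ by the $b_i$ one at a time. The values of $\Omega_\gamma$ form a nondecreasing sequence with equal ends, hence a constant one. Injectivity in each variable gives $a=b$.

(ii) Translations commute with $\Delta_\gamma$, so
\[
 \Omega_\gamma\big(a,\Delta_\gamma(z),z,\dots,z\big)=\Omega_\gamma\big(\Delta_\gamma(a),z,\dots,z\big)\qquad(a,z\in Y).
\]
The left hand side is injective in $a$, therefore $\Delta_\gamma$ is injective. Cancelling $\Delta_\gamma^2$ in the second identity of \eqref{Ediag}, we get $\Delta_\gamma^{n(\gamma)-1}=\id$. Thus $\Delta_\gamma$ and its inverse $\Delta_\gamma^{n(\gamma)-2}$ both preserve the order.
\end{proof}

\section{Affine supports of convex functions}

The following notation is used in this section.
\begin{enumerate}[(H)]
\item The nonempty set $X$ and the partially ordered set $(Y,\leq)$ carry families of operations $\omega$ and $\Omega$ with the same index set $\Gamma$ and the same arities.
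\end{enumerate}
A function $f$ from an $\omega$-convex set $D\subseteq X$ to $Y$ is \emph{$(\omega,\Omega)$-convex} if
\[
 f(\omega_\gamma(x))\leq\Omega_\gamma(f(x))\qquad(\gamma\in\Gamma,\ x\in D^{n(\gamma)}).
\]
It is \emph{$(\omega,\Omega)$-concave} if the opposite inequality holds, and \emph{$(\omega,\Omega)$-affine} if equality holds. We omit the prefix when the operations are clear.

Our main result is the following. Theorem 4.3 of \cite{OlbPal} is its particular case in which all translations of both families are endomorphisms.

\begin{theorem}\label{Tmain}
Under (H), suppose that
\begin{enumerate}[(H1)]
\item $(Y,\leq)$ is lower chain-complete;
\item $\omega$ is almost distributive;
\item $\Omega$ is almost distributive, and each $\Omega_\gamma$ is an order automorphism in each variable.
\end{enumerate}
Let $f:X\to Y$ be $(\omega,\Omega)$-convex and let $D\subseteq X$ be a nonempty $\omega$-convex set such that $\ext_\omega(D)=X$ and $f|_D$ is $(\omega,\Omega)$-affine. Then there is an $(\omega,\Omega)$-affine function $g:X\to Y$ with $g\leq f$ and $g|_D=f|_D$.
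\end{theorem}

\begin{proof}
Steps 1 and 2 follow \cite{OlbPal} and are included for completeness. Steps 3--5 deal with the exceptional variable.

\smallskip
\emph{Step 1. A minimal convex minorant.} Let $\G$ be the set of convex functions $u:X\to Y$ with $u\leq f$ and $u|_D=f|_D$, ordered pointwise. It contains $f$. Let $H$ be the set of points $z$ for which $\{u(z)\mid u\in\G\}$ is bounded from below. Clearly $D\subseteq H$. If $\omega_\gamma(x)\in H$ with a lower bound $c$, then
\[
 c\leq u(\omega_\gamma(x))\leq\Omega_\gamma^{f(x),i}(u(x_i))\qquad(u\in\G,\ 1\leq i\leq n(\gamma)).
\]
Applying the inverse of the translation, we see that $x_i\in H$. Thus $H$ is extreme, and so $H=X$.

By (H1), every nonempty chain in $\G$ has a pointwise infimum $v$. If $u_1,\dots,u_{n(\gamma)}$ belong to the chain and $u$ is the least of them, then
\[
 v(\omega_\gamma(x))\leq\Omega_\gamma(u(x))
 \leq\Omega_\gamma\big(u_1(x_1),\dots,u_{n(\gamma)}(x_{n(\gamma)})\big).
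\]
Taking the infimum in one variable at a time shows that $v$ is convex, so $v\in\G$. By Zorn's lemma, $\G$ has a minimal element $g$.

Fix $\gamma\in\Gamma$ and put $m:=n(\gamma)$, $\delta:=\delta_\gamma$ and $\Delta:=\Delta_\gamma$. Call $x\in X^m$ \emph{tight} if
\[
 g(\omega_\gamma(x))=\Omega_\gamma(g(x)).
\]
The elements of $D^m$ are tight. We have to prove that all tuples are tight.

\smallskip
\emph{Step 2. The distributive variables.} For $x\in X^m$ and $k\in K(\gamma)$, put
\begin{equation}\label{Eu}
 T:=\omega_\gamma^{x,k},\qquad A:=\Omega_\gamma^{g(x),k},\qquad u:=A^{-1}gT.
\end{equation}
The convexity of $g$ gives $u\leq g$. Since $T$ and $A^{-1}$ are endomorphisms and $A^{-1}$ preserves the order,
\[
 u(\omega_\beta(y))=A^{-1}g\big(\omega_\beta(T(y))\big)
 \leq A^{-1}\Omega_\beta\big(gT(y)\big)=\Omega_\beta(u(y))
\]
for all $\beta$ and $y$. So $u$ is convex. Moreover, $u(z)=g(z)$ if and only if replacing $x_k$ by $z$ produces a tight tuple. If this happens for all $z\in D$, then $u\in\G$. By minimality $u=g$, so it happens for all $z\in X$.

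This settles the case $m=1$, and from now on $m\geq2$. Applying the last observation successively for $k=2,\dots,m$, we obtain:
\begin{enumerate}[($*$)]
\item If $x_1\in X$ and $(x_1,d_2,\dots,d_m)$ is tight for all $d_2,\dots,d_m\in D$, then every tuple with first entry $x_1$ is tight.
\end{enumerate}
In particular, every tuple whose first entry lies in $D$ is tight.

\smallskip
\emph{Step 3. Constant tuples are tight, that is, $g\delta=\Delta g$.} For reflexive operations there is nothing to prove. In general, Lemma~\ref{Lord}(ii) allows us to define
\[
 g_j:=\Delta^{-j}g\delta^j\qquad(j\geq0).
\]
The inequality $g\delta\leq\Delta g$ shows that $g_{j+1}\leq g_j$. From $\delta^{m+1}=\delta^2$ and $\Delta^{m-1}=\id$ we get $g_{j+m-1}=g_j$ for $j\geq2$. Consequently $g_j=g_2$ for all $j\geq2$.

Let $\beta\in\Gamma$, $\ell:=n(\beta)$ and $y\in X^\ell$. Using \eqref{Ediag} in $X$ and then in $Y$, we obtain
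\begin{align*}
 g_2(\omega_\beta(y))=g_{2\ell}(\omega_\beta(y))
 &=\Delta^{-2\ell}g\big(\omega_\beta(\delta^2(y))\big)\\
 &\leq\Delta^{-2\ell}\Omega_\beta\big(\Delta^2g_2(y)\big)=\Omega_\beta(g_2(y)).
\end{align*}
Thus $g_2$ is convex. It agrees with $g$ on $D$, because $\delta(D)\subseteq D$ and $g|_D$ is affine. Hence $g_2\in\G$, and minimality gives $g_2=g$. Now $g_2\leq g_1\leq g$ yields $g_1=g$, as required.

\smallskip
\emph{Step 4. A replacement rule.} We claim the following.
\begin{enumerate}[($**$)]
\item Let $x$ and $y$ be tight tuples with $x_k=\omega_\gamma(y)$ for some $k\geq2$. Then replacing $x_k$ by $\delta(y_1)$ in $x$ produces a tight tuple.
\end{enumerate}
Define $u$ by \eqref{Eu}. The tightness of $x$ means that $u(x_k)=g(x_k)$. Since $y$ is tight, $u$ is convex and $u\leq g$, we have
\[
 \Omega_\gamma(g(y))=g(x_k)=u(x_k)\leq\Omega_\gamma(u(y))\leq\Omega_\gamma(g(y)).
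\]
Lemma~\ref{Lord}(i) gives $u(y_1)=g(y_1)$. Furthermore, $T$ commutes with $\delta$ and $A^{-1}$ commutes with $\Delta$, so Step 3 implies $u\delta=\Delta u$. Therefore
\[
 u(\delta(y_1))=\Delta(g(y_1))=g(\delta(y_1)),
\]
which proves ($**$).

\smallskip
\emph{Step 5. The exceptional variable.} We show by induction on $r\in\{1,\dots,m\}$ that
\begin{equation}\label{Eind}
 (z,d_2,\dots,d_r,z,\dots,z)\ \text{ is tight for all }z\in X,\ d_2,\dots,d_r\in D.
\end{equation}
The case $r=1$ is Step 3. Assume \eqref{Eind} for some $r<m$, and let $z\in X$ and $d_2,\dots,d_{r+1}\in D$. With $d:=d_{r+1}$, define
\[
 E(y):=\omega_\gamma(d,\dots,d,y),\qquad B(v):=\Omega_\gamma(g(d),\dots,g(d),v).
\]
Both maps are endomorphisms, $B$ is bijective, $E(D)\subseteq D$ and $E(d)=\delta(d)$. By Step 2, the tuples $(d,\dots,d,y)$ are tight, so $gE=Bg$. Hence, for $w\in X^m$,
\[
 g\big(\omega_\gamma(E(w))\big)=B\big(g(\omega_\gamma(w))\big),\qquad
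 \Omega_\gamma\big(gE(w)\big)=B\big(\Omega_\gamma(g(w))\big).
\]
It follows that $w$ is tight if and only if $E(w)$ is tight.

By the induction hypothesis, applied to $E(z)$ and $E(d_2),\dots,E(d_r)$, the tuple
\[
 \big(E(z),E(d_2),\dots,E(d_r),E(z),\dots,E(z)\big)
\]
is tight. Its $(r+1)$st entry is the value of $\omega_\gamma$ at the tight tuple $(d,\dots,d,z)$. By ($**$), this entry can be replaced by $\delta(d)=E(d_{r+1})$. The resulting tight tuple is the image under $E$ of $(z,d_2,\dots,d_{r+1},z,\dots,z)$, so the latter is tight as well. This completes the induction.

Finally, \eqref{Eind} with $r=m$ and ($*$) show that all tuples are tight. As $\gamma$ was arbitrary, $g$ is affine.
\end{proof}

We do not know whether (D2) can be dropped for nonreflexive operations. In the reflexive case only (D1) remains, and we get a support at every point.

\begin{corollary}\label{Csupp}
Assume (H) and (H1)--(H3), and let both families be reflexive. Let $f:X\to Y$ be $(\omega,\Omega)$-convex and $p\in X$. Then there is an $(\omega,\Omega)$-affine function $g:\ext_\omega(p)\to Y$ such that $g\leq f$ on $\ext_\omega(p)$ and $g(p)=f(p)$. If $p$ is $\omega$-internal, then $g$ is defined on all of $X$.
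\end{corollary}

\begin{proof}
By reflexivity, $D:=\{p\}$ is $\omega$-convex and $f|_D$ is affine. In view of Proposition~\ref{Pface}, Theorem~\ref{Tmain} applies to the structure $\ext_\omega(p)$.
\end{proof}

The next example shows that, for every arity, a second exceptional variable destroys the conclusion. This happens even if the other structure is the real line with the arithmetic mean.

\begin{example}\label{Xsharp}
Let $m\geq2$, $X=Y=\R$ and $f(x):=x$. Put
\[
 M_-(a,b):=\frac{2\min(a,b)+\max(a,b)}3,\qquad M_+(a,b):=\frac{\min(a,b)+2\max(a,b)}3,
\]
\[
 \mu(x):=\frac{x_1+\dots+x_m}m,\qquad
 \nu_\pm(x):=\frac{2M_\pm(x_1,x_2)+x_3+\dots+x_m}m.
\]
These three operations are reflexive and are order automorphisms in each variable. In particular, every point is internal for each of them. The mean $\mu$ is distributive in all variables. Each of $\nu_\pm$ is distributive over itself in the variables $3,\dots,m$, because it is preserved by increasing affine maps of $\R$. Since $\nu_-\leq\mu\leq\nu_+$, the function $f$ is both $(\nu_-,\mu)$-convex and $(\mu,\nu_+)$-convex. In neither case does it have an affine support at $0$.

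(a) Let $g$ be $(\nu_-,\mu)$-affine. For $c:=M_-(a,b)$, we have $\nu_-(a,b,0,\dots,0)=\nu_-(c,c,0,\dots,0)$, whence $g(a)+g(b)=2g(c)$. Thus
\[
 g(x+3s)=2g(x+s)-g(x)\qquad(x\in\R,\ s\geq0).
\]
Write $t_j:=g(x+js)$. The recursion $t_{j+3}=2t_{j+1}-t_j$ gives $t_6=4t_2-4t_1+t_0$, while the equation with step $2s$ gives $t_6=2t_2-t_0$. Therefore $t_2=2t_1-t_0=t_3$. As $x$ and $s$ are arbitrary, $g$ is constant, and so $g\leq f$ is impossible.

(b) Let $g$ be $(\mu,\nu_+)$-affine with $g\leq f$ and $g(0)=0$. In the same way, $g(\frac{a+b}2)=M_+(g(a),g(b))$. Put $v:=g(-1)<0$. The pairs $(a,b)=(-1,1)$, $(0,2)$ and $(-2,0)$ give $g(1)=-v/2$, $g(2)=-3v/4$ and $g(-2)=3v$. Then the pair $(-2,2)$ gives $0=M_+(3v,-3v/4)=v/2$, a contradiction.
\end{example}

The supports provided by Corollary~\ref{Csupp} force convex functions to respect identities which need not hold in the domain. No internal point is required here.

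\begin{theorem}\label{Tfactor}
Assume (H) and (H1)--(H3). Suppose that both families are reflexive and that the operations of $\Omega$ commute. Then every $(\omega,\Omega)$-convex function $f:X\to Y$ is constant on the classes of $\theta_\omega$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Pface}, the sets $F(z):=\ext_\omega(z)$ are both convex and extreme. Write $z\approx z'$ if $F(z)=F(z')$ and $g(z)=g(z')$ for every affine $g:F(z)\to Y$. This is an equivalence relation.

Let $x_i\approx x_i'$ for all $i$, and put $w:=\omega_\gamma(x)$ and $w':=\omega_\gamma(x')$. Then $x_i'\in F(x_i)\subseteq F(w)$, so $w'\in F(w)$ by convexity. By symmetry, $F(w)=F(w')$. An affine function $g$ on $F(w)$ restricts to an affine function on each $F(x_i)$. Hence $g(x_i)=g(x_i')$ for all $i$, and so $g(w)=g(w')$. Thus $\approx$ is a congruence.

Now let $w$ and $w'$ be the two sides of \eqref{Ecomm}. The set $F(w)$ contains all entries of the matrix by extremality, and therefore contains $w'$ by convexity. Again $F(w)=F(w')$ by symmetry. Since the operations of $\Omega$ commute, every affine function on $F(w)$ takes the same value at $w$ and $w'$. So $w\approx w'$, and $\theta_\omega$ is contained in $\approx$.

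Finally, let $z\approx z'$ and let $g$ be a support of $f$ at $z$ given by Corollary~\ref{Csupp}. Then $f(z)=g(z)=g(z')\leq f(z')$. Exchanging $z$ and $z'$ gives equality.
\end{proof}

We turn to scalar functions. Given weights $\alpha_{\gamma,i}>0$, consider the operations
\begin{equation}\label{Eweights}
 \Omega_\gamma(y):=\alpha_{\gamma,1}y_1+\dots+\alpha_{\gamma,n(\gamma)}y_{n(\gamma)}
\end{equation}
on $[-\infty,\infty)$. We shall use the following result of \cite{Rod78} (see also \cite{Kon87}). It is also valid for vanishing weights, a case which we do not treat.

\begin{rode}
Let the operations of $\omega$ commute and let $\Omega$ be given by \eqref{Eweights}. If $h,f:X\to[-\infty,\infty)$ are such that $h$ is concave, $f$ is convex and $h\leq f$, then there is an affine function $g:X\to[-\infty,\infty)$ with $h\leq g\leq f$.
\end{rode}

The commutation hypothesis can be weakened as follows. Reflexivity is not assumed.

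\begin{theorem}\label{Tsand}
Let $\omega$ be semicommutative and let $\Omega$ be given by \eqref{Eweights} with positive weights. Let $h:X\to[-\infty,\infty)$ be $(\omega,\Omega)$-concave and $f:X\to[-\infty,\infty)$ be $(\omega,\Omega)$-convex, with $h\leq f$. Then there is an $(\omega,\Omega)$-affine function $g:X\to[-\infty,\infty)$ with $h\leq g\leq f$.
\end{theorem}

\begin{proof}
We first make the diagonals invertible, so that the operations can be normalized to reflexive ones.

Let $\Sigma$ be the free commutative monoid generated by $\Gamma$, written additively, and put $c_\gamma:=\sum_i\alpha_{\gamma,i}$. For $s=\gamma_1+\dots+\gamma_j\in\Sigma$, define $\delta_s:=\delta_{\gamma_1}\cdots\delta_{\gamma_j}$ and $c_s:=c_{\gamma_1}\cdots c_{\gamma_j}$, with $\delta_0=\id$ and $c_0=1$. By Lemma~\ref{Ldiag}, $\delta_s$ is a well defined endomorphism. Hence the functions $f_s:=c_s^{-1}f\delta_s$ are convex. The inequalities $f\delta_\gamma\leq c_\gamma f$ and $h\delta_\gamma\geq c_\gamma h$ imply $h\leq f_{s+r}\leq f_s\leq f$ for all $r,s\in\Sigma$. So the family $(f_s)$ is directed downwards, its infimum $f_*$ is convex, and
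\begin{equation}\label{Ehom}
 h\leq f_*\leq f,\qquad f_*\delta_s=c_sf_*\qquad(s\in\Sigma).
\end{equation}

Identify $(x,s)$ and $(x',s')$ in $X\times\Sigma$ if $\delta_{s'+r}(x)=\delta_{s+r}(x')$ for some $r\in\Sigma$. This is an equivalence relation. Denote its classes by $[x,s]$ and the quotient set by $\hat X$. Since $[x,s]=[\delta_r(x),s+r]$, any finitely many classes can be written with a common $s$. Put
\[
 \hat\omega_\gamma\big([x_1,s],\dots,[x_{n(\gamma)},s]\big):=[\omega_\gamma(x),s],
 \qquad \hat f([x,s]):=c_s^{-1}f_*(x).
\]
The operations are well defined because the $\delta_s$ are endomorphisms, and $\hat f$ is well defined by \eqref{Ehom}. Each map $x\mapsto[x,s]$ preserves the operations, so $\hat\omega$ is semicommutative and $\hat f$ is convex. The diagonal $\hat\delta_\gamma:[x,s]\mapsto[\delta_\gamma(x),s]$ has the inverse $[x,s]\mapsto[x,s+\gamma]$. Thus the $\hat\delta_\gamma$ are commuting automorphisms of $(\hat X,\hat\omega)$, and $\hat f\hat\delta_\gamma=c_\gamma\hat f$.

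The operations $\mu_\gamma:=\hat\delta_\gamma^{-1}\hat\omega_\gamma$ are reflexive, and every $\hat\delta_\beta$ is an automorphism of $(\hat X,\mu)$. For $k\in K(\gamma)$, identity \eqref{Esemi} gives
\begin{align*}
 \mu_\gamma^{x,k}(\mu_\beta(y))
 &=\hat\delta_\gamma^{-1}\hat\delta_\beta^{-1}\,\hat\omega_\gamma^{\hat\delta_\beta(x),k}\big(\hat\omega_\beta(y)\big)\\
 &=\hat\delta_\gamma^{-1}\hat\delta_\beta^{-1}\,\hat\omega_\beta\big(\hat\omega_\gamma^{x,k}(y)\big)
 =\mu_\beta\big(\mu_\gamma^{x,k}(y)\big).
\end{align*}
So $\mu$ is almost distributive. The function $\hat f$ is convex with respect to $\mu$ and the weights $\alpha_{\gamma,i}/c_\gamma$, whose sum is $1$ for each $\gamma$. The same is therefore true of the real-valued functions $\max(\hat f,-N)$, $N\in\N$. Weighted arithmetic means on $\R$ with positive weights are reflexive, commute and satisfy (H3). By Theorem~\ref{Tfactor}, each of these functions is constant on the classes of $\theta_\mu$, and hence so is $\hat f$.

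The set of pairs generating $\theta_\mu$ is invariant under all automorphisms of $(\hat X,\mu)$, so $\theta_\mu$ is invariant under every $\hat\delta_\gamma$. Consequently, it is also a congruence for the operations $\hat\omega_\gamma=\hat\delta_\gamma\mu_\gamma$. The two sides of \eqref{Ecomm} for $\hat\omega$ are the images under $\hat\delta_\gamma\hat\delta_\beta$ of the two sides for $\mu$. Thus the operations of $\hat\omega$ commute modulo $\theta_\mu$.

Let $\rho$ be the preimage of $\theta_\mu$ under $x\mapsto[x,0]$. It is a congruence of $(X,\omega)$, the induced operations on $X/\rho$ commute, and $f_*$ induces a convex function $\bar f$ on $X/\rho$. For $\xi\in X/\rho$, put
\[
 \bar h(\xi):=\sup\{h(x)\mid x\in\xi\}\leq\bar f(\xi).
\]
Taking suprema over the classes of the arguments in the concavity inequality of $h$ shows that $\bar h$ is concave. By Rod\'e's Theorem, there is an affine function between $\bar h$ and $\bar f$. Its composition with the quotient map is the required function $g$.
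\end{proof}

Here, too, the set $K(\gamma)$ cannot be replaced by $\{3,\dots,n(\gamma)\}$. In Example~\ref{Xsharp}(a), let $h(0):=0$ and $h:=-\infty$ elsewhere. Then $h$ is concave and $h\leq f$. An affine function between $h$ and $f$ would be finite everywhere, because each real number is an entry of a tuple at which $\nu_-$ vanishes. It would thus be a support of $f$ at $0$, which does not exist.

As a last application, we describe the convex functions for the operation of Example~\ref{Xgroup}.

\begin{corollary}\label{Cgroup}
Let $\varphi$ be a surjective endomorphism of a group $G$ such that the elements $x\varphi(x)^{-1}$ generate $G$. Let $Y$ be a lower chain-complete partially ordered abelian group, and let $A:Y\to Y$ be an additive map such that $A$ and $\id-A$ are order automorphisms. A function $f:G\to Y$ satisfies
\begin{equation}\label{Etw}
 f\big(x\varphi(x^{-1}y)\big)\leq(\id-A)f(x)+Af(y)\qquad(x,y\in G)
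\end{equation}
if and only if, for every $p\in G$, there is a group homomorphism $a:G\to Y$ such that $a\varphi=Aa$ and
\[
 f(p)+a(p^{-1}x)\leq f(x)\qquad(x\in G).
\]
In this case $f$ is constant on the cosets of the commutator subgroup of $G$.
\end{corollary}

\begin{proof}
Equip $G$ with the operation \eqref{Estar} and $Y$ with $\Omega(u,v):=(\id-A)u+Av$. Both operations are reflexive, and (H1)--(H3) hold. If $a$ is a homomorphism with $a\varphi=Aa$, then $x\mapsto f(p)+a(p^{-1}x)$ is affine. Choosing $p=x*y$ proves the sufficiency.

Conversely, assume \eqref{Etw} and fix $p\in G$. As $\varphi$ is surjective, the equation $x*y=p$ has a solution $y$ for every $x$. So $p$ is internal, and Corollary~\ref{Csupp} yields an affine support $g:G\to Y$ of $f$ at $p$. The function $a(x):=g(px)-g(p)$ is affine and vanishes at the identity $e$. With $R(x):=x\varphi(x)^{-1}$, its affinity reads
\[
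 a\big(R(x)\varphi(y)\big)=(\id-A)a(x)+Aa(y).
\]
Setting $x=e$ gives $a\varphi=Aa$, and setting $y=e$ gives $aR=(\id-A)a$. By the surjectivity of $\varphi$, it follows that $a(R(x)z)=a(R(x))+a(z)$ for all $x,z\in G$. The elements $w$ satisfying $a(wz)=a(w)+a(z)$ for all $z$ form a subgroup. This subgroup contains $R(G)$, so it equals $G$, and $a$ is a homomorphism.

Finally, if $p^{-1}x$ lies in the commutator subgroup, then $a(p^{-1}x)=0$, whence $f(p)\leq f(x)$. Equality follows by symmetry.
\end{proof}

For instance, let $G$ be a Carnot group with lower central series $G=G_1\supseteq G_2\supseteq\cdots$, and let $\varphi$ be its dilation with ratio $t\in(0,1)$. The map $R$ induces multiplication by $1-t^j$ on the vector space $G_j/G_{j+1}$, which is surjective. Hence $R(G)$ generates $G$, and Corollary~\ref{Cgroup} applies with $Y=\R$ and $Av=tv$. Thus a real function which satisfies the twisted convexity inequality for one value of $t$ depends only on the horizontal coordinates, without any regularity assumption. In the Heisenberg group, the geometric counterpart of this degeneracy was found by Calogero, Carcano and Pini \cite{CCP07}, who showed that twisted convex hulls are in general unbounded vertical prisms.

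\end{document}
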